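\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\wh{\widehat}
\def\ot{\otimes}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\title{Convolution and the G-structure on Hopf algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farinati and Solotar that,
for a Hopf algebra $A$, the algebra $\Ext^{\bullet}_A(k,k)$ embeds in the
Hochschild cohomology $H^{\bullet}(A,A)$ as a Gerstenhaber subalgebra.
In a convolution algebra of cochains, the embedding is a left
multiplication and the brace operation is given by a right multiplication.
Their compatibility is the associative law, and the rest of the theorem
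follows formally.
\end{abstract}

\section*{Introduction}

The aim of this note is to simplify the proof that the cohomology
$H^{\bullet}(A,k)=\Ext^{\bullet}_A(k,k)$ of a Hopf algebra $A$ is a
G-subalgebra (that is, a Gerstenhaber subalgebra) of $H^{\bullet}(A,A)$;
see Theorem \ref{main} and Corollary \ref{sub}. The result is due to
M. Farinati and A. Solotar \cite{FS}. They applied it to the Drinfeld
double of a finite dimensional Hopf algebra $H$, and obtained a
G-structure on the cohomology $H^{\bullet}_{GS}(H,H)$ of \cite{GS1}, as
conjectured by R. Taillefer \cite{T}.

Farinati and Solotar lift a $k$-valued cochain $f$ to an $A$-valued cochain
$\wh f$. In three separate computations they check that the lift preserves
cocycles, cup products and brace operations. The simplest proof that we
know of in the literature is that of L. Menichi \cite[Theorem 16]{M}, who
also removed the antipode. He forms the endomorphism operad of $A$ in the
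monoidal category of $A$-comodules, identifies it with the lifted cochains
by means of the universal property of a cofree comodule, compares the
cosimplicial structures, and applies the theorem that an operad with
multiplication has a G-algebra as its cohomology. T. Karada\u{g} and
S. Witherspoon \cite{KW} treat the embedding through an exact monoidal
functor and homotopy liftings, when the antipode is bijective. The embedding
of cochains, with its braces, appears again in the recent work \cite{LWZ}.

The argument given here takes place in the convolution algebra
$(\Hom(A^{\ot n},A),*)$, which contains both the $k$-valued and the
$A$-valued cochains. The lift is $f\mapsto m*f$, where $m$ is the iterated
product of $A$. Substituting $\wh g$ in one variable of a cochain $F$ is
$F\mapsto F\sigma*\gamma$, where $\gamma$ is a $k$-valued cochain and
$\sigma$ is a coalgebra map that preserves $m$. The main theorem thus reads
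\[(m*f\sigma)*\gamma=m*(f\sigma*\gamma).\]
No comodules, operads or iterated coproducts appear, and the differential
and the cup product need no computation of their own. The only result
quoted in the proof is Gerstenhaber's theorem \cite{G} that
$H^{\bullet}(A,A)$ is a G-algebra, which the statement itself presupposes.

The results are not new, and the earlier proofs are not long; what is saved
is the computations of \cite{FS} and the apparatus of \cite{M}.
The lift and the identity of Theorem \ref{main} come from \cite{FS}.
Writing the differential and the cup product in terms of substitutions goes
back to \cite{G}, and is also basic to \cite{GS2} and \cite{M}. For
$k$-valued $F$, the expression $F\sigma*\gamma$ is dual to the composition
that Gerstenhaber and Schack put on the cobar construction
\cite[p.~65]{GS2}; see \cite{BD} for brackets built from products in
cosimplicial monoids. Our contribution is to use this expression for
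$A$-valued cochains too, so that lifting and substituting act on opposite
sides of one associative algebra.

Throughout, $k$ is a field and $A$ is a bialgebra over $k$, of any
dimension, with counit $\epsilon$.

\section{Cup and convolution products}

We fix notation for two products of cochains: first the cup product, which
adds degrees, and then convolution, which is defined in each degree
separately. The material of this section is standard.

Let $M$ be either $A$ or $k$, the latter being an $A$-bimodule through
$\epsilon$. The Hochschild cochains $C^p(A,M)=\Hom(A^{\ot p},M)$, $p\geq0$,
form a differential graded algebra with cohomology $H^{\bullet}(A,M)$. The
product is $(F\smile G)(x\ot y)=F(x)G(y)$, and the differential is
\begin{align*}
(\partial F)(a^0\ot\dots\ot a^p)={}&a^0F(a^1\ot\dots\ot a^p)
+\sum_{i=1}^{p}(-1)^iF(a^0\ot\dots\ot a^{i-1}a^i\ot\dots\ot a^p)\\
&+(-1)^{p+1}F(a^0\ot\dots\ot a^{p-1})a^p.
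\end{align*}
Because $\epsilon$ is a map of algebras and of bimodules,
\[\epsilon_*:C^{\bullet}(A,A)\to C^{\bullet}(A,k),\qquad F\mapsto\epsilon F,\]
is a map of differential graded algebras. For completeness we include the
usual comparison with $\Ext$.

\begin{lem}\label{ext}
The graded algebra $H^{\bullet}(A,k)$ is isomorphic to
$\Ext^{\bullet}_A(k,k)$ with the Yoneda product.
\end{lem}

\begin{proof}
The bar resolution $(P,d)$ of the left module $k$ has $P_n=A\ot A^{\ot n}$,
and $\Hom_A(P,k)$ is the complex $C^{\bullet}(A,k)$. For $g\in C^q(A,k)$,
the $A$-linear maps $\tilde g=\id^{\ot(r+1)}\ot g:P_{r+q}\to P_r$ lift $g$,
and for $r\geq1$ they satisfy
$\tilde gd-d\tilde g=(-1)^{r-1}\id^{\ot r}\ot\partial g$. Hence the Yoneda
product of two cocycles $f$ and $g$ is represented by $f\tilde g$, which is
the cochain $f\smile g$.
\end{proof}

Give $A^{\ot n}$ the tensor product coalgebra structure. We write its
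coproduct as $x\mapsto x_1\ot x_2$ and its counit as $\epsilon_n$. Let
$m_n:A^{\ot n}\to A$ be the product of $n$ factors, $m_0$ being the unit.
The bialgebra axioms say that $m_0$ and $m_2$ are coalgebra maps, so every
$m_n$ is one.

The {\bf convolution} of $F,G\in C^n(A,A)$ is the cochain
$(F*G)(x)=F(x_1)G(x_2)$. It makes $C^n(A,A)$ an associative algebra with
unit $\epsilon_n$, and the inclusion $k=k1\subseteq A$ makes $C^n(A,k)$ a
subalgebra. (We do not claim that this inclusion commutes with $\partial$.)
If $\sigma:A^{\ot n}\to A^{\ot p}$ is a coalgebra map, then
\begin{equation}\label{pull}
(F*G)\sigma=F\sigma*G\sigma\qquad\text{for }F,G\in C^p(A,A).
\end{equation}

\begin{defi}
The {\bf lift} of $f\in C^p(A,k)$ is $\wh f=m_p*f\in C^p(A,A)$.
\end{defi}

Explicitly,
$\wh f(a^1\ot\dots\ot a^p)=a^1_1\cdots a^p_1\,f(a^1_2\ot\dots\ot a^p_2)$,
so this is the map of \cite{FS}. Since $\epsilon m_p=\epsilon_p$ is the unit
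for convolution,
\begin{equation}\label{unit}
\epsilon\wh f=f\qquad\text{and}\qquad\wh{\epsilon_p}=m_p.
\end{equation}

\section{Brace operations}

We now prove the main theorem, and then read off the G-structure from it.
For $F\in C^p(A,A)$, $G\in C^q(A,A)$ and $1\leq i\leq p$, the brace
operation $\circ_i$ substitutes $G$ in the $i$-th variable of $F$:
\[F\circ_iG=F\,(\id^{\ot(i-1)}\ot G\ot\id^{\ot(p-i)})\in C^{p+q-1}(A,A).\]
If $F$ takes values in $k$, so does $F\circ_iG$.

\begin{teo}\label{main}
For all cochains $f\in C^p(A,k)$ and $g\in C^q(A,k)$, and all
$1\leq i\leq p$,
\[\wh f\circ_i\wh g=\wh{f\circ_i\wh g}.\]
In particular, the lifted cochains are closed under the brace operations.
\end{teo}

\begin{proof}
Put $n=p+q-1$ and
\[\sigma=\id^{\ot(i-1)}\ot m_q\ot\id^{\ot(p-i)}:A^{\ot n}\to A^{\ot p},
\qquad
\gamma=\epsilon_{i-1}\ot g\ot\epsilon_{p-i}\in C^n(A,k).\]
For every $F\in C^p(A,A)$ we have
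\begin{equation}\label{right}
F\circ_i\wh g=F\sigma*\gamma,
\end{equation}
since both sides send
$x\ot y\ot z\in A^{\ot(i-1)}\ot A^{\ot q}\ot A^{\ot(p-i)}$ to
$F(x\ot m_q(y_1)\ot z)\,g(y_2)$. Now $\sigma$ is a coalgebra map and
$m_p\sigma=m_n$, so $\wh f\sigma=m_n*f\sigma$ by (\ref{pull}). Using
(\ref{right}) for $F=\wh f$ and then for $F=f$, we get
\[\wh f\circ_i\wh g=(m_n*f\sigma)*\gamma=m_n*(f\sigma*\gamma)
=\wh{f\circ_i\wh g}.\qedhere\]
\end{proof}

All the structure of $C^{\bullet}(A,A)$ that concerns us is made of the
operations $\circ_i$ and the element $m_2$. For $F$ of degree $p$ and $G$ of
degree $q$, the definitions of the cup product, the differential and the
Gerstenhaber bracket can be written as
\begin{equation}\label{ops}
\begin{aligned}
F\smile G&=(m_2\circ_1F)\circ_{p+1}G,\\
\partial F&=m_2\circ_2F+\sum_{i=1}^p(-1)^iF\circ_im_2
+(-1)^{p+1}m_2\circ_1F,\\
[F,G]&=F\circ G-(-1)^{(p-1)(q-1)}G\circ F,
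\end{aligned}
\end{equation}
where $F\circ G=\sum_{i=1}^p(-1)^{(q-1)(i-1)}F\circ_iG$.
Gerstenhaber's theorem \cite{G}, valid for any associative algebra, says
that the bracket passes to cohomology and that $H^{\bullet}(A,A)$ is a
{\bf G-algebra}. This means that $\smile$ is associative and graded
commutative, that $[-,-]$ is a graded Lie bracket for the degree lowered by
one, and that $[-,w]$ is a graded derivation of $\smile$ of degree $r-1$ for
each class $w$ of degree $r$.

\begin{coro}\label{sub}
The lift induces an algebra isomorphism from
$\Ext^{\bullet}_A(k,k)\cong H^{\bullet}(A,k)$ onto a G-subalgebra of
$H^{\bullet}(A,A)$, with left inverse $\epsilon_*$. Thus
$\Ext^{\bullet}_A(k,k)$ is a G-algebra, and in particular it is graded
commutative. The bracket of two cocycles of degrees $p$ and $q$ is
\[[f,g]=f\circ\wh g-(-1)^{(p-1)(q-1)}g\circ\wh f.\]
\end{coro}

\begin{proof}
Let $L\subseteq C^{\bullet}(A,A)$ be the space of lifted cochains. It
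contains $m_0$ and $m_2$ by (\ref{unit}), and it is closed under every
$\circ_i$ by Theorem \ref{main}. By (\ref{ops}), $L$ is therefore a
differential graded subalgebra, closed under the bracket.

By (\ref{unit}), the map of differential graded algebras $\epsilon_*$
restricts to a bijection $L\to C^{\bullet}(A,k)$ whose inverse is the lift.
So the lift is a map of differential graded algebras too, and it is
injective on cohomology because $\epsilon_*$ is a left inverse. Its image in
$H^{\bullet}(A,A)$ consists of the classes of cocycles of $L$, and hence is
closed under the cup product and the bracket. Finally, Theorem \ref{main}
shows that the displayed cochain lifts to $[\wh f,\wh g]$, and Lemma
\ref{ext} gives the identification with $\Ext$.
\end{proof}

The application to Gerstenhaber--Schack cohomology is obtained as in
\cite{FS}. Let $H$ be a finite dimensional Hopf algebra, and let $D(H)$ be
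its Drinfeld double, which is again a Hopf algebra. Taillefer
\cite[Sections 2--4 of the arXiv version]{T} proved that there is an
isomorphism of graded vector spaces
\[\varphi:H^{\bullet}_{GS}(H,H)\to\Ext^{\bullet}_{D(H)}(k,k),\]
and that her cup product satisfies
$\varphi(u\smile v)=(-1)^{pq}\varphi(v)\varphi(u)$ for classes $u$ and $v$
of degrees $p$ and $q$.

\begin{coro}
For $H$ finite dimensional, $H^{\bullet}_{GS}(H,H)$ with its cup product is
isomorphic to a G-subalgebra of $H^{\bullet}(D(H),D(H))$.
\end{coro}

\begin{proof}
Apply Corollary \ref{sub} to $A=D(H)$. The target of $\varphi$ is graded
commutative, so $\varphi$ is an isomorphism of algebras, and we compose it
with the lift.
\end{proof}

\begin{thebibliography}{L-W-Z}

\bibitem[B-D]{BD} Michael Batanin and Alexei Davydov,
{\em Cosimplicial monoids and deformation theory of tensor categories}.
\texttt{arXiv:2003.13039}.

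\bibitem[F-S]{FS} Marco A. Farinati and Andrea Solotar,
{\em G-structure on the cohomology of Hopf algebras}.
Proc. Amer. Math. Soc. 132, No.10, 2859-2865 (2004).
\texttt{arXiv:math/0207243}.

\bibitem[Ge]{G} Murray Gerstenhaber,
{\em The cohomology structure of an associative ring}.
Ann. Math. (2) 78, 267-288 (1963).

\bibitem[G-S1]{GS1} Murray Gerstenhaber and Samuel D. Schack,
{\em Bialgebra cohomology, deformations, and quantum groups}.
Proc. Natl. Acad. Sci. USA 87, No.1, 478-481 (1990).

\bibitem[G-S2]{GS2} Murray Gerstenhaber and Samuel D. Schack,
{\em Algebras, bialgebras, quantum groups, and algebraic deformations}.
Contemp. Math. 134, 51-92 (1992).

\bibitem[K-W]{KW} Tekin Karada\u{g} and Sarah Witherspoon,
{\em Lie brackets on Hopf algebra cohomology}.
Pacific J. Math. 316, No.2 (2022). \texttt{arXiv:2101.09805}.

\bibitem[L-W-Z]{LWZ} Gongxiang Liu, Zhengfang Wang and Mengdie Zhang,
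{\em Monoidal structures arising from $B_\infty$-algebras with applications
to Hopf algebras}. \texttt{arXiv:2608.08511}.

\bibitem[Me]{M} Luc Menichi,
{\em Connes-Moscovici characteristic map is a Lie algebra morphism}.
J. Algebra 331, 311-337 (2011). \texttt{arXiv:1002.1771}.

\bibitem[Ta]{T} Rachel Taillefer,
{\em Injective Hopf bimodules, cohomologies of infinite dimensional Hopf
algebras and graded-commutativity of the Yoneda product}.
J. Algebra 276, 259-279 (2004). \texttt{arXiv:math/0207154}.

\end{thebibliography}
\end{document}
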